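\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\brd}{\mathfrak{b}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\NP}{\textsc{np}}
\newcommand{\EXPTIME}{\textsc{exptime}}

\begin{document}
\title{Synthesis of Parameterized Timed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study synthesis for parameterized discrete timed networks with multiple clocks and $k$-wise rendezvous. The task is to find one finite-state strategy, run by all processes, under which every process satisfies an $\omega$-regular specification in networks of every size. We show that this problem is decidable if processes may start at arbitrary times. It is \EXPTIME-complete for parity specifications and 2\EXPTIME-complete for LTL, exactly as for a single process. For untimed rendezvous networks with parity specifications it is \NP-complete, with no assumption on the start. If all processes of a timed network start together, synthesis is undecidable, although model checking is known to be decidable. The positive results rest on a positionality theorem: whatever can be achieved by strategies that have finite memory and exchange it at every rendezvous can be achieved with no memory and no exchange. The proof combines linear programming duality with progress measures.
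\end{abstract}

\section{Introduction}
A timed network consists of identical timed automata that synchronize by rendezvous and share the passage of time~\cite{AJ03}. Its size is not known at design time, so guarantees should hold for all sizes. Aminof, Rubin, Spegni and Zuleger~\cite{ARSZ15,ARSZ25} showed that such guarantees can be \emph{checked}, even for liveness, if time is discrete and there is no distinguished controller process. We ask whether they can be \emph{achieved} automatically. In the \emph{parameterized synthesis problem} the process template leaves some choices open. They are to be resolved by one finite-state strategy, of any size, that is correct for every number of processes.

Synthesis for several processes with private views is undecidable already when their number is fixed~\cite{PR90}. To our knowledge, no decidability result for parameterized synthesis was known for liveness and rendezvous, with or without time.

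\paragraph{System model:}
We use the RB-systems of~\cite{ARSZ15}, in which processes communicate by $k$-wise rendezvous and a clock tick is a symmetric broadcast. A scheduler decides which edges are taken, and the strategy picks each successor state from a given set. At a rendezvous the strategy may use the memories of all participants. The only assumption on the scheduler is that time diverges. With a \emph{free start} the scheduler also decides when each process is switched on. With a \emph{common start} all processes are switched on at time $0$.

As an example, suppose that two candidates may duel. The winner must remain a candidate, the loser may stay or resign, and every process should duel only finitely often. No process can ensure this against an arbitrary environment, because it might win forever. Yet ``resign after losing'' is correct in every finite network. Synthesis therefore has to exploit the finiteness of the network without knowing its size.

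\paragraph{Our Techniques and Results:}
We prove the following.
\begin{enumerate}
\item With a free start, if some finite-state strategy is correct, then a strategy that uses neither memory nor information about its partners is correct (Theorem~\ref{thm:pos}).
\item With a free start, synthesis for timed networks is \EXPTIME-complete for parity specifications and 2\EXPTIME-complete for LTL. Both lower bounds hold for a single process, so the quantification over all sizes costs nothing. For explicit templates, and for untimed networks, the parity problem is \NP-complete (Theorem~\ref{thm:main}).
\item With a common start, synthesis is undecidable (Theorem~\ref{thm:undec}). So the model-checking theorem of~\cite{ARSZ15} does not extend to synthesis unless the shared origin of time is given up.
\end{enumerate}
We show that a network is correct for all sizes exactly when its local states can be labelled by integer vectors, called signatures, that satisfy certain local conditions. These conditions survive when the target of an edge is replaced by a state with a lexicographically smaller signature. Each process can therefore behave as if it had the best memory content for its current state. For the complexity bounds we show that processes constrain each other only through a short list of prices for the rendezvous labels. Once the list is fixed, what remains is a safety game for one process. We do not treat dense time, fair schedulers or strategies with infinite memory.

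\paragraph{Related Work.}
Parameterized model checking for rendezvous goes back to German and Sistla~\cite{GS92}. For timed networks without a controller, liveness in discrete time is treated in~\cite{ARSZ15,ARSZ25}, and safety in dense time in~\cite{AJKS25}. These works analyse a given template. Jacobs and Bloem~\cite{JB14} introduced parameterized synthesis, proved it undecidable for token rings, and gave a semi-decision procedure. Repair for safety is studied in~\cite{JSV22}, and population control, which has a central player and no rendezvous, in~\cite{BDGGG19}. Strategies that exchange their memories are those of asynchronous games with causal memory. For a fixed set of processes and termination objectives, these games are undecidable~\cite{Gim22}. Closest to Theorem~\ref{thm:pos} is the work of Bertrand, Fournier and Sangnier~\cite{BFS14}, who show that one player of a parity game on reconfigurable broadcast networks can be restricted to local positional strategies. Their networks are untimed, and a sender never needs a partner.

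We borrow several ideas. The three kinds of filters in Section~\ref{sec:sig} are the three conditions for reachability in continuous Petri nets~\cite{FH15}, whose analogues are used for model checking in~\cite{ARSZ25}. The trading of places in Lemma~\ref{lem:complete} comes from~\cite{ARSZ15}. Choosing a least signature is the classical proof of positionality for parity games~\cite{EJ91}.

\section{Definitions and Preliminaries}

\head{Protocols}
A \emph{protocol} $P$ has a finite set $S$ of states, a set $I\subseteq S$ of initial states, a finite set of \emph{rules} and a finite set of \emph{tick moves}. A \emph{move} $(s,c,s')$ has a source $s$, a target $s'$ and a \emph{priority} $c\in\{0,\dots,d\}$. A rule is a nonempty tuple of moves. Every state is the source of a tick move, and tick moves are regarded as distinct from the moves in rules. An \emph{item} is a rule or a tick move. It \emph{starts in} $X\subseteq S$ if all its sources lie in $X$, and \emph{ends in} $X$ if all its targets do.

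\head{Runs and Correctness}
A network consists of finitely many processes, all of them asleep at first. A \emph{run} is a sequence of steps of three kinds:
\begin{itemize}
\item a sleeping process wakes up in an initial state;
\item distinct awake processes take the moves of a rule, one each (a \emph{rendezvous});
\item every awake process takes a tick move (a \emph{tick}).
\end{itemize}
A run is \emph{divergent} if it has infinitely many ticks. The protocol is \emph{correct} if, in every divergent run of every network, the highest priority that a process sees infinitely often is even, for each process that wakes up. This is the free start, which we assume until Section~\ref{sec:common}. For the common start we only consider runs in which all processes wake up before any other step. Protocols are then the RB-templates of~\cite{ARSZ15}, with priorities added.

\head{Game Templates and Strategies}
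A \emph{game template} $G$ has finitely many states $Q$, initial states $I$, actions and edges. An action $a$ of arity $k$ has \emph{roles} $a_1,\dots,a_k$. An edge $(q,\varsigma,c,D)$ has a source $q$, a label $\varsigma$ that is a role or the tick symbol $\brd$, a priority $c$, and a nonempty \emph{choice set} $D\subseteq Q$. Every state has a $\brd$-edge. A \emph{joint edge} is a single $\brd$-edge, or a tuple of edges labelled $a_1,\dots,a_k$ for some action $a$.

A \emph{strategy} $\sigma$ has a finite memory set $M$ with an initial element $m_0$. Given a joint edge and the memories of all its participants, it assigns to each participant a state from the choice set of its edge and a new memory. This defines a protocol $G^\sigma$ with states $Q\times M$, initial states $I\times\{m_0\}$, and one item for each joint edge and tuple of memories. The strategy is \emph{local} if what it assigns to a participant depends only on that participant's edge and memory. It is \emph{positional} if, in addition, $|M|=1$.

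\head{The Parameterized Synthesis Problem}
Given $G$, the problem is to decide whether $G^\sigma$ is correct for some strategy $\sigma$. A specification may also be given as a deterministic parity automaton or an LTL formula over the edges taken by a process. We then replace $G$ by its product with the automaton, which has the same roles. A formula yields an automaton with doubly exponentially many states and exponentially many priorities~\cite{Pit07}.

\head{Timed and Untimed Templates}
A \emph{timed template} has locations and integer-valued clocks, which are $0$ on waking. Its edges are labelled by roles, and carry a priority, a choice set of locations, a set of clocks to reset, and a guard that compares clocks with constants written in binary. A tick increments all clocks and has a priority determined by the location. Merging all clock values above the largest constant gives a game template of exponential size with the same roles.

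An \emph{untimed template} has no $\brd$-edges, and the parity condition is imposed on every process that moves infinitely often. We turn it into a game template by adding a $\brd$-loop of priority $0$ to each state. A strategy for the untimed template becomes a strategy that ignores ticks, and a positional strategy ignores them anyway. A sleeping process then acts like one that waits in an initial state, so the kind of start is immaterial.

\head{A useful lemma}
The \emph{reachable} states of a protocol form the least set $X\supseteq I$ such that every item that starts in $X$ ends in $X$. No other state occurs in a run. We \emph{trim} a protocol by deleting the other states and all items that do not start in $X$. The next lemma is the only place where we use the free start.

\begin{lemma}\label{lem:load}
Every finite multiset of reachable states is contained in the last configuration of some finite run.
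\end{lemma}
\begin{proof}
Two finite runs can be executed side by side by disjoint groups of processes. If one has fewer ticks, its group sleeps through the first ticks, so that both end together. The multisets in question are therefore closed under sums. The claim follows by induction on the definition of reachable states.
\end{proof}

\section{The Signatures of a Protocol}\label{sec:sig}
In this section we characterize correctness by conditions on single items. We repeatedly discard items that cannot be used forever, and then check the parity condition on what is left.

For $f\colon S\to\mathbb Z$ and an item $t$, let $\Delta_f(t)$ be the sum of $f(s')-f(s)$ over the moves $(s,c,s')$ of $t$. A \emph{filter} for a set $U$ of items is a function $f$ of one of the following kinds.
\begin{description}
\item[Potential.] We have $\Delta_f(t)\le0$ for all $t\in U$. The filter \emph{keeps} the items with $\Delta_f(t)=0$.
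\item[Forward.] The function $f$ is $0$ on a set $F$ and $1$ elsewhere. Every tick move in $U$ ends in $F$, and so does every rule in $U$ that starts in $F$. The filter keeps the items that start in $F$.
\item[Backward.] The function $f$ is $1$ on a set $B$ and $0$ elsewhere. Every tick move in $U$ starts in $B$, and so does every rule in $U$ that ends in $B$. The filter keeps the items that end in $B$.
\end{description}
The set $U$ is \emph{stable} if every filter for $U$ keeps all of $U$.

A \emph{certificate} consists of filters $f_1,\dots,f_m$ and \emph{ranks} $g_c\colon S\to\mathbb N$ for the odd $c\le d$. Here $U_0$ is the set of all items, $f_i$ is a filter for $U_{i-1}$, and $U_i$ is the set that it keeps. Every move $(s,b,s')$ of an item in $U_m$ must satisfy the \emph{rank condition}:
\begin{quote}
Let $c\ge b$ be odd, and suppose that $g_{c'}(s')=g_{c'}(s)$ for all odd $c'>c$. Then $g_c(s')\le g_c(s)$. If $g_c(s')=g_c(s)$, then this number is even when the move is a tick move, and odd when $b=c$.
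\end{quote}
The \emph{signature} of a state is $\sig(s)=(f_1(s),\dots,f_m(s),\dots,g_3(s),g_1(s))$, with the ranks listed by decreasing index. We compare signatures lexicographically.

\begin{lemma}\label{lem:sound}
A protocol that has a certificate is correct.
\end{lemma}
\begin{proof}
Consider a divergent run after its last waking step. We show by induction on $i$ that eventually it uses only items in $U_i$. Suppose that from some point on it uses only $U_{i-1}$.

If $f_i$ is a potential, the sum of $f_i$ over the awake processes never increases. It has finitely many possible values, so it is eventually constant, and from then on only kept items are used. If $f_i$ is a forward filter, all awake processes are in $F$ after the next tick, and they stay in $F$. If $f_i$ is a backward filter, all awake processes are in $B$ just before each tick. Going backwards from the tick, they are in $B$ at all earlier moments of the same time unit. In both cases only kept items are used after the next tick.

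Now suppose that the highest priority seen infinitely often by some process is an odd number $c$. Eventually its moves have priority at most $c$ and satisfy the rank condition. Taking the odd $c'\ge c$ in decreasing order, each $g_{c'}$ is eventually non-increasing along these moves, and hence eventually constant. The final value of $g_c$ is even because of the ticks, and odd because of the moves of priority $c$. This is a contradiction.
\end{proof}

For the converse, we first show that all items of a stable set can be used again and again by a finite population. We identify configurations with multisets of states.

\begin{lemma}\label{lem:round}
Let $U$ be stable and nonempty. There are a configuration $\kappa$ and a sequence of rendezvous followed by one tick that leads from $\kappa$ to $\kappa$ and uses exactly the items in $U$. We call this sequence a \emph{round}.
\end{lemma}
\begin{proof}
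Let $\delta(t)\in\mathbb Z^S$ be the effect of the item $t$ on a configuration, so that $\Delta_f(t)=f\cdot\delta(t)$. No potential discards an item. By Farkas' lemma in Stiemke's form~\cite{Sch86}, there are therefore positive integers $x_t$ with $\sum_{t\in U}x_t\delta(t)=0$. The set $U$ contains a tick move, since otherwise $F=\emptyset$ would discard everything. Let $\alpha$ be the multiset of targets, and $\beta$ the multiset of sources, of the tick moves taken with multiplicities $x_t$. The rules, taken with these multiplicities, have total effect $\beta-\alpha$.

Let $V$ be the set of states that occur in $U$, and let $F$ be the least set that defines a forward filter. By stability all items start in $F$, so they also end in $F$, and $V\subseteq F$. Each state of $F$ can be covered from a multiple of $\alpha$ by rules of $U$. This follows by induction on the construction of $F$, using a separate group of processes for each participant of a rule. So for some $K$, a sequence of rules of $U$ leads from $K\alpha$ to a configuration $\alpha'$ that contains every state of $V$. Symmetrically, a sequence leads to $K\beta$ from a configuration $\beta'$ that contains every state of $V$.

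Let $y$ and $z$ count the rules in these two sequences. We may increase $K$ by adding processes that take no part in them, so we may assume that $w=Kx-y-z$ is positive on every rule of $U$. The total effect of the multiset of rules $w$ is $\beta'-\alpha'$. Let $L\ge1$ be at least the number of moves in $w$. For $0\le j<L$, the configuration $(L-j)\alpha'+j\beta'$ has at least $L$ processes in every state of $V$. All of $w$ can thus be fired from it, and the result is $(L-j-1)\alpha'+(j+1)\beta'$. Hence rendezvous lead from $\kappa=LK\alpha$ through $L\alpha'$ and $L\beta'$ to $LK\beta$. One tick leads back to $\kappa$.
\end{proof}

\begin{lemma}\label{lem:complete}
Every correct trimmed protocol has a certificate. Indeed, any sequence of filters that ends in a stable set can be completed by ranks with values below $2|S|$.
\end{lemma}
\begin{proof}
A stable set $U$ is reached by applying filters for as long as one of them discards something. Let $H$ be the graph on $S$ formed by the moves of the items in $U$. We claim that in every closed walk of $H$ that contains a tick move, the highest priority is even.

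Let $\gamma$ be such a walk, rotated so that it ends with a tick move. Take $\kappa$ and a round from Lemma~\ref{lem:round}. The first state of $\gamma$ occurs in $\kappa$. By Lemma~\ref{lem:load} we can reach a configuration with $|\gamma|+1$ disjoint groups, each a copy of $\kappa$. Let $p$ be a member of some group that is in the first state of $\gamma$. From now on every group performs the round in every time unit, and the remaining processes only tick. We interleave the rounds so that $p$ follows $\gamma$ forever.

Let $e$ be the next move of $\gamma$. Choose a group that does not contain $p$ and has not begun its round in this time unit. Run its round until one of its members $p'$ is about to take $e$. Since $p$ and $p'$ are in the same state, they can trade groups. If $e$ belongs to a rule, fire the rule with $p$ in place of $p'$. If $e$ is a tick move, complete the rendezvous of all other groups and then tick. At most $|\gamma|$ groups are chosen in one time unit, so a group is always available. The resulting run is divergent, and correctness gives the claim.

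For odd $c$, let $H_c$ consist of the moves of $H$ with priority at most $c$. Give its strongly connected components distinct numbers below $2|S|$, so that no move increases the number, and so that a number is even exactly when its component has an internal tick move. Let $g_c(s)$ be the number of the component of $s$. By the claim, no component has both an internal tick move and an internal move of priority $c$. So the rank condition holds.
\end{proof}

The last lemma of this section is the reason for encoding forward and backward filters in opposite ways.

\begin{lemma}\label{lem:lower}
Let $P$ have a certificate, and let $P'$ be a protocol whose states are states of $P$. Suppose that every item $t'$ of $P'$ arises from an item $t$ of $P$ of the same kind by replacing each target with a state whose signature is at most as large. Then the same functions form a certificate for $P'$.
\end{lemma}
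\begin{proof}
We show by induction on $i$ that $f_1,\dots,f_i$ are successive filters for $P'$, and that the set $U'_i$ they keep has the following property. If $t'\in U'_i$, then $t\in U_i$, and corresponding targets of $t'$ and $t$ agree on $f_1,\dots,f_i$. So let $t'\in U'_{i-1}$. By the lexicographic order, $f_i$ is at most as large on each target of $t'$ as on the corresponding target of $t$.

For a potential, $\Delta_{f_i}(t')\le\Delta_{f_i}(t)\le0$. If $t'$ is kept, both inequalities are equalities, so $t$ is kept and the targets agree.

For a forward filter, suppose that $t'$ is a tick move or starts in $F$. Then $t$ ends in $F$, where $f_i=0$, so $t'$ ends in $F$ too. In particular, if $t'$ is kept, then $t$ is kept and the targets agree.

For a backward filter, tick moves start in $B$ as they do in $P$. If $t'$ ends in $B$, where $f_i=1$, then $t$ ends in $B$ too. Hence both start in $B$, both are kept, and the targets agree.

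Finally, let $(s,b,s'')$ be a move of $t'\in U'_m$ that arises from $(s,b,s')$. Go through the odd $c\ge b$ in decreasing order, for as long as $s$, $s'$ and $s''$ agree on all earlier ranks. Then $g_c(s'')\le g_c(s')\le g_c(s)$. If $g_c(s'')<g_c(s)$, the rank condition asks nothing more of the new move. Otherwise all three values are equal, the requirement on their parity is inherited from the old move, and we continue.
\end{proof}

\section{Solving Synthesis for Liveness Specifications}

\begin{theorem}\label{thm:pos}
If a game template has a correct strategy, then it has a correct positional strategy.
\end{theorem}
\begin{proof}
Let $\sigma$ be correct, and let $P$ be $G^\sigma$, trimmed. By Lemma~\ref{lem:complete}, $P$ has a certificate. Let $Q_0$ be the set of all $q$ such that $P$ has a state $(q,m)$. For $q\in Q_0$, let $\mu(q)$ be such a state with the least signature.

Let $t$ be a joint edge whose sources $q_1,\dots,q_k$ lie in $Q_0$. Write $\hat t$ for the item of $P$ that $\sigma$ assigns to $t$ at the states $\mu(q_1),\dots,\mu(q_k)$. An edge $e$ may occur in several such joint edges, and may receive different targets in the items $\hat t$. Among these targets choose one, $(q',m')$, with the least signature, and put $\tau(e)=q'$. This state lies in $Q_0$ and in the choice set of $e$. On edges that occur in no such $t$, define $\tau$ arbitrarily.

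The strategy $\tau$ is positional. The set $Q_0$ contains $I$, and every item of $G^\tau$ that starts in $Q_0$ ends in $Q_0$. So we may restrict $G^\tau$ to $Q_0$. Identify each $q\in Q_0$ with $\mu(q)$. The item of $G^\tau$ for a joint edge $t$ then has the sources and priorities of $\hat t$. For each edge $e$ of $t$, its target satisfies
\[
\sig(\mu(\tau(e)))\ \le\ \sig(q',m')\ \le\ \sig(\text{the target of $e$ in }\hat t).
\]
By Lemmas~\ref{lem:lower} and~\ref{lem:sound}, $G^\tau$ is correct.
\end{proof}

Trying all positional strategies would take doubly exponential time for timed templates. Theorem~\ref{thm:alg} in Section~\ref{sec:prices} does better, and gives our main result.

\begin{theorem}\label{thm:main}
With a free start, the parameterized synthesis problem is
\begin{enumerate}
\item \NP-complete for game templates, and for untimed templates;
\item \EXPTIME-complete for timed templates;
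\item 2\EXPTIME-complete for LTL specifications, over game templates or timed templates.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Theorem~\ref{thm:alg}. Expanding the clocks makes the number of states exponential. An LTL specification makes it doubly exponential, and makes the number of priorities exponential. Neither changes the roles.

For (1) we reduce from 3SAT. Each variable $v$ is an initial state, with a unary action whose choice set is $\{v^+,v^-\}$. Each clause is a ternary action. Its $j$th role leads from the state that falsifies the $j$th literal to a sink, where a unary action loops with priority $1$. All other priorities are $0$. A positional strategy is a truth assignment, and it is correct exactly when it satisfies every clause. Now apply Theorem~\ref{thm:pos}.

For (2) we use countdown games, which are \EXPTIME-complete~\cite{JSL08}. Such a game is played on a graph whose edges carry positive integers in binary. Player~1 names the label of an edge leaving the current vertex, and Player~2 follows an edge with that label. Player~1 wins if at some point the labels sum to a given number $C$. Take the vertices as locations, and two clocks $x,y$. Each vertex and label $b$ give a unary action with guard $x=b$, which resets $x$ and has the $b$-successors as its choice set. An action with guard $x=0\wedge y=C$ leads to a sink, the only place with an odd priority. A correct strategy exists exactly when Player~2 wins.

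For (3), ordinary LTL synthesis is 2\EXPTIME-hard~\cite{Ros92}, already with one input bit and one output bit per step, since longer letters can be spelled out. It is the special case in which the scheduler selects the inputs by its choice of edges, the strategy selects the outputs, and processes never meet. In a timed template the input edges are unary actions, and the formula is conditioned on their being taken once per tick.
\end{proof}

\subsection{Bounding the Certificates}\label{sec:prices}

\begin{theorem}\label{thm:alg}
For game templates with $N$ states, $\ell$ roles and priorities up to $d$, synthesis is in \NP, and it can be solved in time $|G|^{O(1)}\cdot(N+\ell)^{O(\ell^3+d)}$.
\end{theorem}

For a local strategy, the protocol $G^\sigma$ is \emph{role-based}: its moves are labelled by roles or by $\brd$, and its rules are all tuples of moves labelled $a_1,\dots,a_k$ for an action $a$. For such protocols we split a certificate into a small global part and conditions on single moves. We treat $\brd$ as an action whose only role is $\brd$. It always has price $0$, and it belongs to none of the sets $Z$ below.

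\head{Plans}
A \emph{plan} consists of a set $Z_0$ of roles and a list of $m$ stages. It determines sets $A_0\supseteq\dots\supseteq A_m$ of \emph{live} actions, where $A_0$ consists of the actions with no role in $Z_0$. Stage $i$ is one of the following.
\begin{itemize}
\item An integer \emph{price} $p(\varsigma)$ for each role, such that $\sum_jp(a_j)\le0$ for all $a\in A_{i-1}$. Then $A_i$ consists of the actions of $A_{i-1}$ for which the sum is $0$.
\item A set $Z$ of roles, marked forward or backward. Then $A_i$ consists of the actions of $A_{i-1}$ with no role in $Z$.
\end{itemize}
Consider a set $X$ of states labelled by signatures, where $f_i$ encodes a set $F$ or $B$ at forward and backward stages. A move with its source in $X$ is initially \emph{alive} if its action is in $A_0$. The labelling \emph{obeys} the plan if the following conditions hold. No move with its source in $X$ has its label in $Z_0$, and every initially alive move has its target in $X$. A move from $s$ to $s'$ with label $\varsigma$ and action $a$ that is alive before stage $i$ satisfies the condition for that stage:
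\begin{description}
\item[Prices.] $f_i(s')-f_i(s)\le p(\varsigma)$. The move stays alive if equality holds and $a\in A_i$.
\item[Forward.] If $s\in F$, then $\varsigma\notin Z$. If $\varsigma=\brd$, or if $s\in F$ and $a\in A_i$, then $s'\in F$. The move stays alive if $s\in F$ and $a\in A_i$.
\item[Backward.] The same as forward, with $s$ and $s'$ exchanged and $B$ in place of $F$.
\end{description}
Finally, every move that is alive after stage $m$ satisfies the rank condition. Given the plan, all requirements on a move depend only on its label, its priority and the signatures of its two ends.

\begin{lemma}\label{lem:plan}
Let $P$ be a role-based protocol with $N$ states and $\ell$ roles.
\begin{enumerate}
\item If some set $X\supseteq I$ has a labelling that obeys a plan, then $P$ is correct.
\item If $P$ is correct, then its reachable states have a labelling that obeys a plan with $O(\ell)$ stages. All prices and all values of the $f_i$ have absolute value at most $(N+\ell)^{\ell+1}$, and the ranks are below $2N$.
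\end{enumerate}
\end{lemma}
\begin{proof}
(1) Only actions in $A_0$ can fire from $X$, so all runs stay in $X$. Restrict $P$ to $X$. We check that each $f_i$ is a filter, and that $U_i$ consists of the items whose moves are all alive after stage $i$. At a price stage, an item of alive moves with action $a$ has $\Delta_{f_i}\le\sum_jp(a_j)\le0$. Both inequalities are equalities exactly when all its moves stay alive. At a forward stage, a rule of alive moves that starts in $F$ has no role in $Z$. So its action is in $A_i$, it ends in $F$, and its moves stay alive. Conversely, an item whose moves stay alive starts in $F$. Backward stages are symmetric. Now apply Lemma~\ref{lem:sound}.

(2) Trim $P$, and let $Z_0$ consist of the roles that label no move from a reachable state. We maintain the invariant that every role of a live action, other than $\brd$, labels an alive move. Each alive move then belongs to an item of alive moves. We apply the following three stages cyclically.

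\emph{Prices.} Consider the cone of all $(f,p)$ that satisfy $f(s')-f(s)\le p(\varsigma)$ for the alive moves, and $\sum_jp(a_j)\le0$ for the live actions. Choose a point in its relative interior. By Farkas' lemma, the inequalities that are tight at this point have a vanishing linear combination with positive coefficients. The $f$-coordinates show that the coefficients of the tight moves form a circulation. The $p$-coordinates show that the flow on each role equals the coefficient of its action, which we take to be $0$ if the inequality of the action is strict. So the invariant is preserved, exactly the tight moves stay alive, and each of them lies on a cycle of alive moves.

Every potential filter $f$ gives a point of the cone: let $p(\varsigma)$ be the maximum of $f(s')-f(s)$ over the alive moves labelled by the role $\varsigma$. Hence, if this stage discards nothing, no potential filter does.

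\emph{Forward.} Take the least $F$ that defines a forward filter, and let $Z$ consist of the roles that label no alive move with its source in $F$. An alive move from $F$ whose action stays live extends to an item that starts in $F$, so its target is in $F$. The conditions of the stage and the invariant follow.

\emph{Backward.} Symmetrically, take the least $B$.

To bound the number of stages, consider three consecutive stages (forward, backward, prices) in which no action dies. At their beginning every alive move lies on a cycle. The set $F$ contains the targets of the alive tick moves and is closed under alive moves. By minimality it is the union of the strongly connected components that contain a tick move, and the forward stage discards the other components. For the same reason, $B$ contains all remaining components and the backward stage discards nothing. If the price stage also discards nothing, the remaining set of items is stable, and we stop.

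Otherwise, some discarded move lies on a cycle whose total price is positive, whereas all surviving cycles have total price $0$. Associate with each cycle the vector in $\mathbb Q^\ell$ that counts its roles. The dimension of the span of these vectors, over all cycles of alive moves, has dropped. This can happen at most $\ell$ times, and at most $\ell$ actions can die. So we stop after $O(\ell)$ stages, and Lemma~\ref{lem:complete} supplies the ranks.

It remains to bound the numbers at a price stage. The $f$-columns of the constraint matrix form an incidence matrix of a directed graph, padded with zero rows, and are therefore totally unimodular. There are at most $\ell$ other columns, with entries in $\{0,\pm1\}$. Expanding along these columns bounds all subdeterminants by $(N+\ell)^\ell$. By Cramer's rule, the cone is generated by integer vectors whose entries obey the same bound~\cite{Sch86}. A maximal linearly independent set of generators has at most $N+\ell$ elements, and their sum lies in the relative interior.
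\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
By Theorem~\ref{thm:pos} and Lemma~\ref{lem:plan}, a correct strategy exists exactly when there are a positional strategy, a plan and a labelling as in Lemma~\ref{lem:plan}(2). These have polynomial size and can be checked move by move, so the problem is in \NP.

For the deterministic bound, enumerate the $(N+\ell)^{O(\ell^3)}$ plans within the bounds of the lemma. For each plan, solve the following safety game. A position is a state $q$ of $G$ together with one of the $(N+\ell)^{O(\ell^2+d)}$ signatures within these bounds. The player loses at once if $q$ has an edge with its label in $Z_0$. Otherwise the opponent picks an edge from $q$ whose action is in $A_0$. The player must answer with a state from its choice set and a new signature, such that the resulting move meets the requirements of the plan.

Accept if, for some plan, every initial state is winning with some signature. A correct positional strategy with its labelling wins in this sense. Conversely, a memoryless winning strategy in the safety game is a local strategy for $G$ that keeps the current signature as its memory. At the start, $m_0$ stands for a winning signature of the initial state. This strategy is correct by Lemma~\ref{lem:plan}(1). Safety games are solvable in polynomial time, which gives the bound.
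\end{proof}

\subsection{A Common Start}\label{sec:common}
Processes that start together can count ticks and so agree on a sequence of instructions without communicating. This is enough for undecidability.

\begin{theorem}\label{thm:undec}
With a common start, the parameterized synthesis problem for game templates is undecidable. This holds already for the priorities $1$ and $2$, and also if only local strategies are allowed.
\end{theorem}
\begin{proof}
Let $g,h\colon\Gamma^*\to\{1,2\}^*$ be an instance of Post's correspondence problem. Let $x$ and $y$ be the values of $g(w)$ and $h(w)$ in base $3$, and put
\[
v(w)=(1,\ x,\ y,\ x^2,\ 2xy,\ y^2).
\]
Appending a letter $b$ to $w$ changes $x$ and $y$ by affine maps with coefficients in $\mathbb N$. Hence $v(wb)=M_b\,v(w)$ for a matrix $M_b$ over $\mathbb N$. We regard $v(w)$ as a multiset of tokens of six types. The types $1$ and $2xy$ are \emph{positive}, and the types $x^2$ and $y^2$ are \emph{negative}. Then $g(w)=h(w)$ exactly when $1+2xy>x^2+y^2$, that is, when $v(w)$ has more positive than negative tokens.

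A state of the template consists of a mode and an \emph{instruction} in $\Gamma\cup\{\#\}$. The modes are \emph{free}, \emph{dead}, \emph{error}, \emph{source}, one mode for each token type, and a primed copy of the source mode and of each token mode. A process starts as free or as a source, with instruction $\#$. The strategy has only one kind of choice. At each tick it picks the next instruction, and it cannot pick $\#$ twice in a row. The actions are as follows.
\begin{enumerate}
\item Under a common instruction $b\in\Gamma$, an unprimed token of type $i$ meets as many free processes as column $i$ of $M_b$ sums to. They become the primed tokens that this column prescribes, and the token becomes free.
\item Under $\#$, an unprimed source meets a free process. The source becomes primed, and its partner becomes a primed token of type $1$.
\item Under $\#$, an unprimed positive token meets an unprimed negative token, and both become free.
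\item Any two processes with different instructions may meet, and both enter the error mode.
\end{enumerate}
At a tick, primed modes lose their prime. Unprimed tokens become dead, except that under $\#$ those that are not positive become free. An unprimed source becomes dead under $\#$. All other modes are unchanged. A tick taken under $\#$ has priority $2$, unless the process is a source (primed or not) or in the error mode. All other edges have priority $1$.

Suppose that a nonempty word $w$ solves the instance. Consider the local strategy that plays $(\#w)^\omega$ by counting ticks. All processes always carry the same instruction, so no error occurs. Suppose that some process remains a source forever in a divergent run. The network is finite, so eventually no more processes become dead. Take a later time unit with instruction $\#$, and let $n\ge1$ sources perform action~2 in it. After the next tick the tokens are exactly $n\,v(\varepsilon)$. Since no token dies, each performs action~1 in each of the next $|w|$ time units, and the tokens become $n\,v(w)$. Under the following $\#$, some positive token finds no partner and dies, a contradiction. So every source eventually dies, and the strategy is correct.

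Now suppose that the instance has no solution, and let $\sigma$ be any strategy. Call a free process that never takes part in a rendezvous an \emph{observer}. Since $\sigma$ has finite memory, the instructions of an observer form an ultimately periodic word. If this word contains finitely many $\#$, the observer violates the parity condition. Otherwise it has the form $\#w_1\#w_2\cdots$, where the $w_i$ are nonempty and only finitely many of them are distinct.

Take an observer, one source, and enough free processes to compute all the vectors $v(w_i)$. As long as all processes carry the instruction of the observer, the scheduler performs actions~1--3 so that nobody dies. This is possible because no $v(w_i)$ has more positive than negative tokens. If some process ever carries a different instruction, the scheduler fires action~4, and that process stays in the error mode forever. If this never happens, the source stays a source forever. In both cases some process sees only priority $1$ from some point on, so $\sigma$ is not correct.
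\end{proof}

\end{document}
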